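\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\End}{End}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Normal subgroups of odd order monomial $p^aq^b$-groups]
{A short proof of Loukaki's theorem on normal subgroups of odd order monomial $p^aq^b$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a monomial group of order $p^aq^b$, with $p$ and $q$ odd primes.
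Loukaki proved that every irreducible character of a normal subgroup $N$ of $G$
has a faithful linear limit with nilpotent domain, so that $N$ is monomial.
We give a short proof of this theorem which assumes only textbook results.
It needs no triangular sets, no Glauberman or Dade correspondences, no
$\pi$-special characters and no uniqueness theorem for limits.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
A character is \emph{monomial} when a linear character of a subgroup induces it,
and a finite group is monomial when all its irreducible characters are.
Taketa \cite{ta} showed that such groups are solvable. Dornhoff \cite{do} showed
that monomiality passes to normal Hall subgroups, and raised the question for
arbitrary normal subgroups. Dade \cite{da1} and van der Waall \cite{wa} answered it
with a counterexample of even order. For odd order the question is, to our
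knowledge, still open. Huang and Hua \cite{hh} have recently settled it for Fitting
height at most $3$, while refuting a stronger conjecture of Isaacs.

Loukaki \cite{lo} settled the case of two odd primes by means of the following
notion. Consider quintuples $(G,Z,\zeta,N,\psi)$ in which $Z\le N$ are normal
subgroups of $G$, and $\zeta$ is a $G$-invariant linear character of $Z$ lying under
$\psi\in\Irr(N)$. Suppose that $Z\le Z'\le N$, that $Z'\unlhd G$, and that $\zeta'$ is
a linear extension of $\zeta$ to $Z'$ lying under $\psi$. Taking stabilizers and the
Clifford correspondent gives the \emph{linear reduction}
$(G(\zeta'),Z',\zeta',N(\zeta'),\psi_{\zeta'})$, which is \emph{proper} if $Z'>Z$.
Start from $(G,1,1,N,\psi)$, reduce until no proper reduction remains, and factor out
the kernel of the last linear character. The character obtained in this way from
$\psi$ is a \emph{faithful linear limit} of $\psi$.

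\begin{main}[Loukaki]\label{main1}
Let $G$ be a monomial group of order $p^aq^b$, where $p$ and $q$ are odd primes.
If $N\unlhd G$, then every $\psi\in\Irr(N)$ has a faithful linear limit whose domain
is nilpotent.
\end{main}

This has two consequences.

\begin{main}[Loukaki]\label{main2}
All normal subgroups of such a group $G$ are monomial.
\end{main}

\begin{main}[Loukaki]\label{main3}
Every irreducible character of such a group $G$ has a faithful linear limit of
degree $1$.
\end{main}

The original proof fills a thesis. It translates towers of characters into
``triangular sets'' by a correspondence of Dade. It also uses an extension theorem for
Glauberman correspondents and a uniqueness theorem for limits, the latter
subsequently treated in \cite{dl}. Loukaki reports in \cite{lo2} that Dade found an
easier substitute for triangular sets, and Lewis \cite{le} published a simplified
proof in a paper of 39 pages. That is the simplest earlier proof we know of. We have
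not had access to its text, so we can compare with it only in length, and individual
steps below may have counterparts there.

Our purpose is to prove these theorems in a few pages from textbook facts. The
strategy is Loukaki's: keep a character of a $p$-subgroup fixed, and replace the
characters of the $q$-subgroups by extendible ones. Our contribution is the way this
is carried out in Sections \ref{s.systems}--\ref{s.main}. Several lemmas are due in
substance to Isaacs, Dade or Loukaki. Each is credited where it appears, and each is
proved here.

\subsection{Notation}
Throughout, $p\ne q$ are odd primes and every group is a finite $\{p,q\}$-group, hence
solvable. We follow \cite{is}, writing $H(\theta)$ for the stabilizer of a character
$\theta$ in $H$, and $\chi_\theta$ for the Clifford correspondent of $\chi$ over
$\theta$. Restriction is written $\chi|_H$, and $\Lin(H)$ is the group of linear
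characters of $H$. If $Z$ is abelian and $\zeta\in\Lin(Z)$, then $Z_r$ is the Sylow
$r$-subgroup of $Z$ and $\zeta_r=\zeta|_{Z_r}$.

An $\FF_pG$-module is \emph{symplectic} if it carries a nondegenerate invariant
alternating form. It is \emph{anisotropic} if no nonzero submodule $L$ has
$L\le L^\perp$, and \emph{hyperbolic} if some submodule has $L=L^\perp$.

We use freely Clifford theory, coprime action, the Frattini argument, and the first
properties of Brauer characters \cite[Chapter 15]{is}. We also use the following
standard facts.
\begin{itemize}
\item (Mackey) If $\gamma\in\Irr(U)$ induces irreducibly to $G$ and $g\notin U$, then
$\gamma$ and $\gamma^g$ have no common constituent on $U\cap U^g$. In particular
$C_G(U)\le U$.
\item (Glauberman's Lemma, \cite[13.8, 13.9]{is}) Let $P\rtimes Q$ act on a set, where
$P$ is a transitive $p$-group and $Q$ is a $q$-group. Then $Q$ has fixed points, and
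$C_P(Q)$ is transitive on them.
\item (Hall--Higman, \cite[3.21]{is2}) If $O_p(X)=1$, then $C_X(O_q(X))\le O_q(X)$.
\item (P.~Hall, \cite[5.4.9]{go}) For odd $p$, a $p$-group whose characteristic abelian
subgroups are all cyclic has class at most $2$.
\item (Baer, \cite[4.37]{is2}) A group of odd order and class at most $2$ is an abelian
group under $x+y=xy[y,x]^{1/2}$. Automorphisms respect this addition, and $x+y=xy$
when $x$ and $y$ commute.
\end{itemize}

\subsection{The general ideas in the proof}
We reduce along a normal series, beginning at the bottom. Suppose that no more
reductions are possible inside one term, which has become nilpotent, and that the next
factor is a $q$-group. We must show that the next term has become nilpotent too. An
argument of Dade does this when the $q$-part of the current linear character extends to
a Sylow $q$-subgroup. In general it does not extend, so we make three passes.
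\begin{enumerate}
\item We lift the Sylow $p$-subgroup of the nilpotent term, with its character, back
to the original group. The resulting pair $(P,\alpha)$ satisfies a normalizer
condition; we call it \emph{radical}.
\item We choose one linear character $\mu$ of a Sylow $q$-subgroup of $G(\alpha)$ that
extends to as few subgroups as possible. It steers a second sequence of reductions, at
whose end Dade's argument applies. We learn that $\alpha$ is induced in a special way;
we call the pair \emph{tame}.
\item We carry tameness down the first sequence, where it forces nilpotence.
\end{enumerate}

Two points make this short. The inductive hypothesis covers all sequences of reductions
along the series, so the second sequence needs only abelian normal subgroups. For an
abelian normal $q$-subgroup $A$, the decomposition $A=C_A(P)\times[A,P]$ then does the
work of the character correspondences. Also, tameness is easily followed through a single
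reduction, so the two limits never have to be compared.

\section{Preliminaries}

\subsection{Characters}
The first lemma refines an observation of Isaacs \cite[Problem 6.11]{is}.

\begin{lemma}\label{l.cliff}
Let $A$ be an abelian normal subgroup of $G$, let $U\le G$, and let $\gamma\in\Irr(U)$
induce $\chi\in\Irr(G)$. Suppose that $\lambda\in\Irr(A)$ lies under $\gamma^{UA}$, and
put $\gamma'=(\gamma^{UA})_\lambda\in\Irr(U(\lambda)A)$. Then $\gamma'$ induces
$\chi_\lambda$, and $\gamma'|_{U(\lambda)}$ is an irreducible constituent of
$\gamma|_{U(\lambda)}$. In particular, if $\chi$ is monomial, so are its Clifford
correspondents over $A$.
\end{lemma}

\begin{proof}
The character $(\gamma')^{G(\lambda)}$ lies over $\lambda$ and induces $\chi$, so it is
$\chi_\lambda$. Since $A$ acts by scalars, $\gamma'|_{U(\lambda)}$ is irreducible.
Mackey's formula gives
$[\gamma|_{U(\lambda)},\gamma'|_{U(\lambda)}]=[\gamma^{UA},(\gamma')^{UA}]=1$.
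For the last assertion take $\gamma$ linear, and conjugate it so that $\gamma^{UA}$ lies
over the given constituent of $\chi|_A$.
\end{proof}

The next two lemmas are standard; for the first, see \cite[Problem 13.13]{is}.

\begin{lemma}\label{l.fix}
Let a $q$-element $x$ act on a $p$-group $P$, and let $[P,x]\le M\unlhd P$.
If $x$ fixes $\theta\in\Irr(M)$, then it fixes every member of $\Irr(P|\theta)$.
\end{lemma}

\begin{proof}
By induction we may assume that $|P:M|=p$. If $\theta^P$ is irreducible there is nothing
to prove. Otherwise $\theta$ has $p$ extensions, so $x$ fixes one of them. The others are
its products with characters of $P/M$, and $x$ fixes these as well.
\end{proof}

\begin{lemma}\label{l.red}
Let $F$ be a nilpotent normal subgroup of $G$, and let $Z\le F$ be central in $G$, with a
faithful character $\zeta\in\Lin(Z)$. Suppose that $Z$ is maximal among the abelian
normal subgroups of $G$ contained in $F$. Then $[F,F]\le Z=Z(F)$. If $P=O_p(F)$, then
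commutation makes $P/Z_p$ an anisotropic symplectic $\FF_pG$-module, and
$|\Irr(P|\zeta_p)|=1$.
\end{lemma}

\begin{proof}
Maximality gives $Z=Z(F)$. If $F$ had class $c\ge3$, the $(c-1)$st term of its lower
central series would be abelian and not contained in $Z$, contrary to maximality. So
$\zeta([x,y])$ defines a nondegenerate alternating form on $V=P/Z_p$. An invariant
isotropic subgroup of $V$ has abelian preimage, so it is trivial. If $V$ had exponent
$p^e>p$, its $p^{e-1}$th powers would form such a subgroup. Hence $V$ is elementary
abelian. Finally, any $\alpha\in\Irr(P|\zeta_p)$ satisfies
$\alpha(x)=\alpha(x^y)=\alpha(x)\zeta([x,y])$. So $\alpha$ vanishes outside $Z_p$, and is
therefore unique.
\end{proof}

\subsection{Symplectic modules}
The following is the case of Dade's theorem \cite[Theorem 3.2]{da2} that we need. With
two odd primes it has a quick proof, based on the known link between hyperbolicity and
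even multiplicities (see \cite{lo3}).

\begin{lemma}\label{l.dade}
Let $V$ be an anisotropic symplectic $\FF_pG$-module and let $Q\in\Syl_q(G)$.
If $V$ is hyperbolic as an $\FF_pQ$-module, then $V=0$.
\end{lemma}

\begin{proof}
Every submodule is nondegenerate, so $V$ is an orthogonal sum of simple modules. Suppose
that $M$ is one of them. Taking adjoints is an automorphism $a\mapsto\bar a=a^{p^k}$, of
order at most $2$, of the finite field $E=\End_G(M)$. Let $\varphi$ be the Brauer
character of the absolutely simple $EG$-module $M$. The form identifies $M$ semilinearly
with its dual, so $\varphi(g^{-1})=\varphi(g^{p^k})$ for all $q$-elements $g$. Now
$\varphi$ is nontrivial, because $M$ is not isotropic. As $|G|$ is odd, $\varphi$ is not
real. Hence $a\mapsto\bar a$ has order $2$. Also $p$ has even order modulo $|Q|$: were its
order an odd number $m$, applying the identity $m$ times would give
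$\varphi(g^{-1})=\varphi(g)$.

The units modulo $|Q|$ form a cyclic group, so $-1$ is a power of $p$ modulo $|Q|$. Thus
all $\FF_pQ$-modules have real Brauer characters. Let $L=L^\perp$ be a $Q$-submodule of
$V$. Since $V/L$ is dual to $L$, the Brauer character $\beta$ of $V$ is twice that of $L$
on $Q$. By Sylow's theorem every value of $\beta$ is twice an algebraic integer. The
multiplicity of $M$ in $V$ equals that of $\varphi$ in $\beta$, which is
$|G|^{-1}\sum_g\beta(g)\Phi(g^{-1})$. Here $g$ runs over the $q$-elements and $\Phi$ is the
projective indecomposable character belonging to $\varphi$. So this multiplicity is even.

Hence there is an isomorphism $f$ from $M$ onto a submodule orthogonal to $M$. We have
$\langle fx,fy\rangle=\langle cx,y\rangle$ for some $c\in E$, and $c=\bar c$ because both
forms are alternating. Norms in finite fields are surjective, so $a\bar a=-c$ for some
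$a\in E$. Then $\{ax+fx: x\in M\}$ is a nonzero isotropic submodule, a contradiction.
\end{proof}

\section{A key theorem}

The next lemma, and the change of signs in its proof, are Loukaki's
\cite[Chapter 4]{lo}.

\begin{lemma}\label{l.vector}
Let $X=P\rtimes Q$, where $P$ is a $p$-group and $Q$ is a $q$-group. Every nonzero finite
$\FF_qX$-module $M$ contains a nonzero $Q$-fixed vector $v$ with $C_P(v)=C_P(M)$.
\end{lemma}

\begin{proof}
We use induction on $\dim M$, and may assume that $P$ is faithful.

Suppose first that $M=M_1\oplus\dots\oplus M_t$, where $t\ge2$ and $X$ permutes the nonzero
subspaces $M_j$. Take $t$ minimal. Then either $t=2$ and $X$ fixes both summands, or $X$
permutes the summands primitively. Let $P_0$ be the kernel of the action of $P$ on the set
of summands. Pick one $M_j$ from each $Q$-orbit, apply induction to the action of
$P_0N_Q(M_j)$ on it, and translate the resulting vector by $Q$. We obtain nonzero vectors
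$v_j\in M_j$, permuted by $Q$, with $C_{P_0}(v_j)=C_{P_0}(M_j)$ for all $j$. Their sum $v$
is fixed by $Q$, and $C_{P_0}(v)=1$. We are done if $P_0=P$.

Otherwise $P/P_0$ is a nontrivial nilpotent normal subgroup of a primitive group, so it is
regular on the summands. Then $t$ is a power of $p$, and $Q$ fixes a summand, say $M_1$.
Since $q$ and $|X|$ are odd, no nonzero vector is $X$-conjugate to its negative. After
changing the signs of the $v_j$ on suitable $Q$-orbits, we may therefore assume that no
$v_j$ with $j>1$ is $X$-conjugate to $v_1$. Now $C_P(v)$ fixes $M_1$, so
$C_P(v)=C_{P_0}(v)=1$.

Suppose finally that $M$ has no such decomposition. Then each abelian normal subgroup of
$X$ inside $P$ acts homogeneously. So it is cyclic, and acts semiregularly on the nonzero
vectors. By P.~Hall's theorem $[P,P]\le Z(P)$. Take any nonzero $Q$-fixed vector $v$ and put
$S=C_P(v)$. Then $Z(S)Z(P)$ is abelian and normal in $X$. Hence $Z(S)=1$, and so $S=1$.
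\end{proof}

The $q$-part of a linear character is trivial on all $p$-subgroups. So if $O$ is a normal
$p$-subgroup of $X$, if $Q\le W\le X$ with $Q$ a $q$-group, and if
$\mu\in\Lin(Q)=\Lin(QO/O)$, then
\begin{equation}\label{e.ext}
\mu\text{ extends to }W\quad\Longleftrightarrow\quad\mu\text{ extends to }WO/O.
\end{equation}
The following theorem takes the place of the changes of characters in
\cite[Chapter 4]{lo}, and adapts their construction.

\begin{theorem}\label{t.key}
If $Q\in\Syl_q(X)$, there is a character $\mu\in\Lin(Q)$ such that every subgroup of $X$
to which $\mu$ extends is contained in $O_p(X)Q$.
\end{theorem}

\begin{proof}
We use induction on $|X|$. By \eqref{e.ext} we may assume that $O_p(X)=1$, and clearly also
that $X\ne Q$. Put $F=O_q(X)$ and $L/F=O_p(X/F)$, and let $S\in\Syl_p(L)$. Then $S\ne1$ acts
faithfully on $F$, and $X=FN_X(S)$. So $M=\Lin(F/\Phi(F)C_F(S))$ is an $\FF_q[X/F]$-module,
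and $S$ is faithful on it by coprime action. Lemma \ref{l.vector}, applied to $LQ/F$, gives
a $Q$-invariant $\nu\in M$ with $L(\nu)=F$.

Put $H=X(\nu)$. Then $H=FN_H(S)$ and $F\cap N_H(S)=C_F(S)\le\Ker\nu$. So $\nu$ has an
extension $\hat\nu\in\Lin(H)$ that is trivial on $N_H(S)$. The group $HL/L\cong H/F$ contains
$QL/L$, and hence $O_q(X/L)$. As $O_p(X/L)=1$, the Hall--Higman lemma gives $O_p(H/F)=1$.
By induction some $\mu_1\in\Lin(Q/F)$ extends to no larger subgroup of $H/F$.

Let $\mu=\mu_1\,\hat\nu|_Q$, and suppose that $\mu$ extends to $W$. Then $W$ fixes
$\mu|_F=\nu$, so $W\le H$. Dividing the extension by $\hat\nu|_W$ extends $\mu_1$ to $W/F$.
Hence $W=Q$.
\end{proof}

\section{Systems and linear reductions}\label{s.systems}

\begin{defn}
A \emph{system} of length $n\ge1$ consists of a group $G$, normal subgroups
\[
Z\le G_1\le G_2\le\dots\le G_{n+1}=N
\]
of $G$, and a faithful character $\zeta\in\Lin(Z)$. We require that $Z$ be central in $G$,
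that $G_1$ be nilpotent, that each $G_{i+1}/G_i$ have prime power order, and that every
member of $\Irr(G|\zeta)$ be monomial.

The system is \emph{initial} if $G_1=1$. It is \emph{reduced} if $Z$ is maximal among the
abelian normal subgroups of $G$ contained in $G_1$. It is \emph{terminal} if it is reduced
and $n=1$.
\end{defn}

We pass from one system to another by \emph{steps} of the following kinds.

\smallskip
\emph{An $r$-step, where $\{r,r'\}=\{p,q\}$.} Choose an abelian normal $r$-subgroup $A$ of
$G$ with $Z_r<A\le G_1$, and a character $\lambda\in\Irr(A|\zeta_r)$. Put $K=\Ker\lambda$, and
write
\[
\ov H=H(\lambda)K/K\qquad\text{for every }H\le G.
\]
The new system consists of $\ov G$, its subgroups
$\ov{AZ}\le\ov G_1\le\dots\le\ov G_{n+1}$, and the character $\lambda\times\zeta_{r'}$ of
$\ov{AZ}$. This character is faithful and invariant, so $\ov{AZ}$ is central. The irreducible
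characters over it are Clifford correspondents of members of $\Irr(G|\zeta)$, so they are
monomial by Lemma \ref{l.cliff}. Since $K\le G_i$, we have
$\ov{G_i\cap H}=\ov G_i\cap\ov H$ for all $i$ and $H$.

\smallskip
\emph{A shift.} If the system is reduced, $n\ge2$ and $G_2$ is nilpotent, delete $G_1$ and
renumber the remaining terms.

\smallskip
A system that is not reduced admits a $p$-step or a $q$-step. Every step decreases the
\emph{size} $|G:Z|+n$. A \emph{descendant} of a system is a system reached from it by zero or
more steps. We shall deduce the Main Theorems from the following statement, which is proved
in Section \ref{s.main}.

\begin{theorem}\label{t.nil}
In every reduced descendant of an initial system, the group $G_2$ is nilpotent.
\end{theorem}

\section{Pairs}

Fix a system. The pairs defined next play the part of Loukaki's $(P^*_{2k},\alpha^*_{2k})$,
and a Sylow $q$-subgroup of $X_n$ plays that of her $\widehat Q$ \cite[Chapters 5 and 6]{lo}.
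They are also akin to Navarro's vertices \cite{na}.

\begin{defn}
A \emph{pair} $(P,\alpha)$ consists of a $p$-subgroup $P$ with $O_p(G_1)\le P\le G_n$ and a
character $\alpha\in\Irr(P|\zeta_p)$ whose restriction to $P_i=P\cap G_i$ is a multiple of an
irreducible character $\alpha_i$, for $1\le i\le n$. Its \emph{stabilizers} are the groups
$X_i=N_G(P)\cap G(\alpha_i)$. Thus
\[
N_G(P)\ge X_1\ge X_2\ge\dots\ge X_n=G(\alpha)\ge P.
\]
\end{defn}

\subsection{Moving a pair through a step}
A pair $(P,\alpha)$ is \emph{compatible} with a $p$-step if $\lambda$ lies under $\alpha$, with
a $q$-step if $P$ fixes $\lambda$, and with a shift if $O_p(G_2)\le P$. Its \emph{image} is then
$(\ov P,\alpha_\lambda)$, $(\ov P,\alpha)$ or $(P,\alpha)$, respectively. In the second case we
identify $\ov P$ with $P$.

\begin{lemma}\label{l.move}
The images of the pairs compatible with a step are exactly the pairs of the new system. For
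an $r$-step, the stabilizers of the image are the groups $\ov X_i$. For a $p$-step, with
$O=O_p(G_1)$, we have
\begin{equation}\label{e.iso}
H=OH(\lambda),\ \text{ and so }\ H/O\cong\ov H/\ov O\ \text{ naturally, whenever }O\le H\le X_1.
\end{equation}
\end{lemma}

\begin{proof}
Consider a $p$-step and a compatible pair. Here $A\le O=P_1$. As $X_1$ fixes $\alpha_1$, it
preserves the $O$-orbit of $\lambda$, which gives \eqref{e.iso}. Passing to the
$\lambda$-eigenspace of $A$ shows that $\alpha_\lambda|_{P_i(\lambda)}$ is a multiple of
$(\alpha_i)_\lambda$. So the image is a pair. Since $P=OP(\lambda)$, and since $\alpha_i$ and
$(\alpha_i)_\lambda$ determine each other, an element of $G(\lambda)$ lies in $X_i$ exactly when
it normalizes $P(\lambda)$ and fixes $(\alpha_i)_\lambda$. This identifies the stabilizers.

Conversely, inflate a pair of the new system to $(P^*,\alpha^*)$, where
$O(\lambda)\le P^*\le G_n(\lambda)$, and put $P=OP^*$. Then $P(\lambda)=P^*$, so
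$\alpha=(\alpha^*)^P$ is irreducible and $\alpha_\lambda=\alpha^*$. As $P=P_iP^*$, the character
$\alpha|_{P_i}$ is induced from $\alpha^*|_{P_i(\lambda)}$, which is a multiple of an irreducible
character over $\lambda$. By the Clifford correspondence, $(P,\alpha)$ is a pair.

For a $q$-step, the isomorphism $P\cong\ov P$ carries $P_i$ to $\ov P\cap\ov G_i$, and the Frattini
argument gives $N_{\ov G}(\ov P)=\ov{N_G(P)}$. So the image is a pair with stabilizers $\ov X_i$.
To lift a pair of the new system, let $P$ be a Sylow $p$-subgroup of the preimage of its group.
It contains $O_p(G_1)$, which centralizes $A$ and is a normal subgroup of that preimage.

For a shift, the additional condition on $P_1=O_p(G_1)$ holds automatically by Lemma \ref{l.red}.
\end{proof}

\subsection{Radical pairs}
\begin{defn}
A pair $(P,\alpha)$ is \emph{radical} if $O_p(G_{i+1}\cap X_i)\le P$ for $1\le i<n$.
\end{defn}

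\begin{proposition}\label{p.rad}
If the image of a compatible pair is radical, then so is the pair.
\end{proposition}

\begin{proof}
For a $p$-step this follows from \eqref{e.iso}. For a shift, the additional condition holds
because $G_2$ is nilpotent and $O_p(G_2)\le P$.

Consider a $q$-step, and put $S=O_p(G_{i+1}\cap X_i)$. The group $C_A(P)$ is a normal
$q$-subgroup of $G_{i+1}\cap X_i$, so $S$ centralizes it. Also $S$ normalizes $[A,P]$, which lies
in $K$. Since $A=C_A(P)\times[A,P]$, the group $S$ fixes $\lambda$. Hence
$SK/K\le O_p(\ov G_{i+1}\cap\ov X_i)\le\ov P$. Thus $SP$ is a $p$-subgroup of $PK$, and $S\le P$.
\end{proof}

\subsection{Tame pairs}
\begin{defn}
Let $Q\in\Syl_q(X_n)$. The pair $(P,\alpha)$ is \emph{tame} if $\alpha=\gamma^P$ for a
$Q$-invariant character $\gamma$ of a $Q$-invariant subgroup $U\le P$ with
$[U,Q\cap N]\le\Ker\gamma$.
\end{defn}

By Sylow's theorem the choice of $Q$ does not matter.

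\begin{proposition}\label{p.tame}
If a compatible pair is tame, then so is its image. The converse holds for shifts and
$p$-steps, and for those $q$-steps in which a Sylow $q$-subgroup of $X_n$ fixes $\lambda$.
\end{proposition}

\begin{proof}
A shift changes nothing in the definition. For a $q$-step, choose $Q$ so that
$Q(\lambda)\in\Syl_q(X_n(\lambda))$. Then $\ov Q\in\Syl_q(\ov X_n)$, and the groups $\ov Q$ and
$\ov Q\cap\ov N$ act on $\ov P\cong P$ as $Q(\lambda)$ and $Q(\lambda)\cap N$ do. Both assertions
follow.

For a $p$-step, \eqref{e.iso} lets us choose $Q$ fixing $\lambda$. Put $R=Q\cap N$. A character
showing that the image is tame inflates to one that induces $\alpha_\lambda$, and hence $\alpha$.
This proves the converse.

Now let $(U,\gamma)$ show that $(P,\alpha)$ is tame. By Glauberman's Lemma, $\gamma^{UA}$ lies over
a $Q$-invariant character of $A$, and this character is $C_P(Q)$-conjugate to $\lambda$. After
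conjugating $(U,\gamma)$ we may assume that it is $\lambda$. The character $\gamma'$ of
Lemma \ref{l.cliff} is then $Q$-invariant and induces $\alpha_\lambda$. Its kernel contains
$[U(\lambda),R]$ by that lemma, and it contains $K\ge[A,R]$. So it contains $[U(\lambda)A,R]$, and
the image is tame.
\end{proof}

\subsection{Rigid characters}
\begin{defn}
A \emph{rigid character} for $(P,\alpha)$ is a linear character $\mu$ of some
$Q\in\Syl_q(X_n)$ which extends $\zeta_q$ and has the following property for $1\le i<n$:
\begin{equation}\label{e.rigid}
\text{if $PQ\le W\le X_i$ and $\mu$ extends to $W$, then all $p$-elements of
$W\cap G_{i+1}$ lie in $P$.}
\end{equation}
\end{defn}

\begin{proposition}\label{p.exist}
Every radical pair of an initial system has a rigid character.
\end{proposition}

\begin{proof}
Let $Q\in\Syl_q(X_n)$. For $1\le i<n$, let $Y_i\unlhd X_i$ be generated by the $p$-elements of
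$G_{i+1}\cap X_i$. Then $Y_iG_i/G_i$ is a $p$-group, so each $q$-element $x$ of $Y_i$ lies in $G_i$.
Thus $[P,x]\le P_i$ and $x$ fixes $\alpha_i$, so $x\in X_n$ by Lemma \ref{l.fix}. The $q$-elements of
$Y_i$ therefore generate a normal subgroup of $X_n$, and it follows that
$Q\cap Y_i\in\Syl_q(Y_i)$.

Since $Y_{i+1},\dots,Y_{n-1}$ and $Q$ lie in $X_i$, they normalize $Y_i$. By descending induction on
$i$, each product $Y_i\cdots Y_{n-1}Q$ is a group in which $Q$ has $p$-power index. Let $\mu$ be given
by Theorem \ref{t.key} for $Y=Y_1\cdots Y_{n-1}Q$. It extends $\zeta_q$ because $Z=1$.

If $W$ is as in \eqref{e.rigid}, then $\mu$ extends to $W\cap Y$, so $W\cap Y\le O_p(Y)Q$. Every
$p$-element of $W\cap G_{i+1}$ thus lies in
\[
Y_i\cap O_p(Y)\le O_p(Y_i)\le O_p(G_{i+1}\cap X_i)\le P.\qedhere
\]
\end{proof}

\begin{proposition}\label{p.steer}
Suppose that $(P,\alpha)$ has a rigid character $\mu\in\Lin(Q)$, and that the system admits a step.
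Then there is a step compatible with $(P,\alpha)$ for which the image has a rigid character, and in
which $Q$ fixes $\lambda$ if it is an $r$-step.
\end{proposition}

\begin{proof}
Suppose that a $p$-step is possible with the subgroup $A$. Choose a $Q$-invariant
$\lambda\in\Irr(A)$ under $\alpha$, by Glauberman's Lemma. Then $\mu$, regarded as a character of
$\ov Q\cong Q$, is rigid for the image by \eqref{e.iso} and \eqref{e.ext}.

Suppose that a $q$-step is possible with the subgroup $A$. The group $C=C_A(P)=N_A(P)$ is a normal
$q$-subgroup of $X_n$, so $Z_q\le C=Q\cap A$. Define
\[
\lambda=\mu|_C\times1\quad\text{on}\quad A=C\times[A,P].
\]
This character extends $\zeta_q$ and is fixed by $PQ$. As $Q\cap K\le\Ker\mu$, the character $\mu$
defines $\bar\mu\in\Lin(\ov Q)$. It extends $\lambda$, regarded as a character of $\ov A=\ov C$. Any
subgroup between $\ov P\,\ov Q$ and $\ov X_i$ has the form $\ov W$ with $PQ\le W\le X_i(\lambda)$. If
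$\bar\mu$ extends to $\ov W$, then $\mu$ extends to $W$ by inflation. The $p$-elements of
$\ov W\cap\ov G_{i+1}$ are images of $p$-elements of $W\cap G_{i+1}$, so they lie in $\ov P$. Thus
$\bar\mu$ is rigid.

Suppose that a shift is possible. By Lemma \ref{l.red} the character $\alpha_1$ is $G$-invariant, so
$X_1=N_G(P)$. Let $S$ be the normalizer of $P$ in the $p$-group $O_p(G_2)P$. Then $Q$ normalizes $S$,
and $\mu$ extends to $SQ\le X_1$. By \eqref{e.rigid} we have $S=(S\cap G_2)P=P$. Normalizers grow in
$p$-groups, so $O_p(G_2)\le P$. Hence the shift is compatible with the pair, and $\mu$ remains rigid.
\end{proof}

\section{Main Theorem}\label{s.main}

\subsection{Terminal systems}
Consider a terminal system in which $N/G_1$ is a $q$-group. By Lemma \ref{l.red} it has exactly one
pair $(P,\alpha)$. Here $P=O_p(G_1)$, the character $\alpha$ is the only one over $\zeta_p$, and
$X_1=G$. For $Q\in\Syl_q(G)$ we write $R=Q\cap N$, so that $N=PR$.

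The next two lemmas separate the two halves of Loukaki's argument in \cite[Section 11.3]{lo}. The
first is a form of \cite[Lemma 4.4]{da2}. For the calculation in the second, compare
\cite[Lemma 2.1]{hh}.

\begin{lemma}\label{l.term1}
If $(P,\alpha)$ has a rigid character $\mu\in\Lin(Q)$, then it is tame.
\end{lemma}

\begin{proof}
The character of $G$ induced from $\zeta_p\times\mu\in\Lin(Z_p\times Q)$ has $p$-power degree. So it
has an irreducible constituent $\chi$ of degree prime to $q$. As $\chi$ lies over $\zeta$, we have
$\chi=\phi^G$ for a linear character $\phi$ of some subgroup $J$. After conjugation, $Q\le J$. Also
$Z\le J$ and $\phi|_Z=\zeta$.

Put $D=J\cap P$ and $\delta=\phi|_D$. Then $D\unlhd P$, since $D\ge Z_p$, and $\alpha$ lies over
$\delta$. The group $U=P(\delta)$ and the character $\gamma=\alpha_\delta$ are $J$-invariant, and
$\gamma^P=\alpha$. It suffices to show that $R$ centralizes $E=U/\Ker\delta$.

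Give $E$ the Baer addition, and write $E=C_E(R)\oplus B$, where $B$ is the additive commutator
subgroup $[E,R]$. Both $U$ and $J$ centralize $D/\Ker\delta$. In particular $D$ acts trivially on
$E$. Since $DR=J\cap N\unlhd J$, it follows that $B$ is $J$-invariant.

Let $u\in U$ have image $e\in B$, and suppose that $y$ and $y^u$ both lie in $J$. Then
$[u,y]=(y^u)^{-1}y\in J\cap P=D$. Its image $d$ in $E$ is central and fixed by $R$, and $e^y=ed=e+d$.
So $d\in B\cap C_E(R)=0$, which means that $\phi(y^u)=\phi(y)$. By Mackey's criterion $u\in J$. Hence
$u\in D$, and $e\in B\cap C_E(R)=0$. Thus $B=0$, as required.
\end{proof}

\begin{lemma}\label{l.term2}
If $(P,\alpha)$ is tame, then $N$ is nilpotent.
\end{lemma}

\begin{proof}
Let $(U,\gamma)$ show that the pair is tame. By Mackey's criterion $Z_p\le C_P(U)\le U$. Since
$\zeta_p$ is faithful, $[\Ker\gamma,U]\le\Ker\gamma\cap Z_p=1$. So $[U,R]$ centralizes $U$. In the
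anisotropic module $V=P/Z_p$, the $Q$-submodule $T=U/Z_p$ therefore satisfies
\[
[T,R]\le T^\perp\le T.
\]
Now $V$ is the orthogonal sum of $C_V(R)$ and the $G$-submodule $V_1=[V,R]=[V,N]$. Likewise
$T=C_T(R)\oplus L$, where $L=[T,R]=T\cap V_1$. Hence $L^\perp\cap V_1=T^\perp\cap V_1=L$. Thus $V_1$
is hyperbolic for $Q$, and $V_1=0$ by Lemma \ref{l.dade}. So $R$ centralizes $P/Z_p$ and $Z_p$. By
coprime action $N=P\times R$.
\end{proof}

\subsection{The general case}
\begin{proof}[Proof of Theorem \ref{t.nil}]
We use induction on the length $n$ of the initial system $\mathcal S$. Let $\mathcal T$ be a reduced
descendant of $\mathcal S$. If $\mathcal T$ has length at least $2$, delete the last term $N$ from
every system on the way from $\mathcal S$ to $\mathcal T$. All the steps remain valid, and induction
shows that the group $G_2$ of $\mathcal T$ is nilpotent. Consequently \emph{every descendant of
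$\mathcal S$ that is not terminal admits a step}.

It remains to treat a terminal $\mathcal T$. By the symmetry between $p$ and $q$, we may assume that
the top factor of the series is a $q$-group in $\mathcal S$, and hence in all its descendants.

We claim that, in any descendant of $\mathcal S$, a pair with a rigid character is tame. For a terminal
descendant this is Lemma \ref{l.term1}. For any other, take the step given by
Proposition \ref{p.steer}. The image is tame by induction on the size, so the pair is tame by
Proposition \ref{p.tame}. This proves the claim.

The unique pair of $\mathcal T$ is vacuously radical. Lift it back to $\mathcal S$ one step at a time,
by Lemma \ref{l.move}. The lifted pair is radical by Proposition \ref{p.rad}. It has a rigid character
by Proposition \ref{p.exist}, so it is tame by the claim. By Proposition \ref{p.tame} its successive
images are tame, down to the pair of $\mathcal T$. Lemma \ref{l.term2} now shows that the group
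$G_2=N$ of $\mathcal T$ is nilpotent.
\end{proof}

\subsection{Corollaries}
\begin{proof}[Proof of Main Theorem \ref{main1}]
Choose normal subgroups $1=G_1\le\dots\le G_n=G_{n+1}=N$ of $G$ with factors of prime power order. With
$Z=1$ they form an initial system. We carry $\psi$ through a sequence of steps, keeping it over the
current $\zeta$. If the current system is not reduced, make an $r$-step with $\lambda$ under the current
$\psi$, and replace $\psi$ by $\psi_\lambda$. If it is reduced but not terminal, make a shift, as
Theorem \ref{t.nil} permits. The process ends in a terminal system, and there $N=G_1$ is nilpotent.

After inflation to a subgroup of the original group, each $r$-step is the linear reduction defined by
$\lambda\times\zeta_{r'}$. At each stage the current group is the quotient of that subgroup by the kernel
of the current linear character. So we need only check that no proper linear reduction is possible in
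the terminal system. Suppose that $\zeta$ extends to $\zeta'\in\Lin(Z')$, where $Z\le Z'\le N$ and
$Z'\unlhd G$. Lemma \ref{l.red} gives $[Z',Z']\le Z\cap\Ker\zeta'=1$. As the system is reduced, $Z'=Z$.
Hence the final character is a faithful linear limit of $\psi$, and its domain is nilpotent.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
Let $N\unlhd G$ and $\psi\in\Irr(N)$. The limit just constructed is an irreducible character of a
nilpotent group, so it is monomial. Its inflation induces $\psi$, so $\psi$ is monomial.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main3}]
Take $N=G$ in the construction above. In the terminal system $G=G_1$, so $G/Z$ is abelian by
Lemma \ref{l.red}. For every $g\in G$ the subgroup $\langle g\rangle Z$ is then abelian and normal, and
so equals $Z$. Thus $G=Z$, and the limit is the linear character $\zeta$.
\end{proof}

\end{document}
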